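\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\nec}[1]{[#1]}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cl}[1]{{#1}^{\leftrightarrow}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MN}[1]{\overline{#1}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\below}[1]{{\downarrow}#1}
\newcommand{\set}[1]{\{\,#1\,\}}

\title{Completions of Two-Way $\mu$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

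\begin{document}

\maketitle

\begin{abstract}
A two-way $\mu$-algebra is an algebraic model of Kozen's axioms for
the modal $\mu$-calculus in which some of the modal operators have
converses. Santocanale showed that, without converses, the embedding
of a free algebra into its MacNeille-Dedekind completion preserves the
operations of the class $Comp(\Sigma_1,\Pi_1)$. The finite model
property, together with Walukiewicz's completeness theorem, extends
this to all operations. With converses there is no finite model
property, and the completeness of the axioms has been open.

We prove that (i) Kozen's axioms and the converse axioms are complete
for the two-way modal $\mu$-calculus, and (ii) in a free or finitely
presented two-way $\mu$-algebra all approximants exist and
$\mu_x.f=\bigvee_{\alpha<\omega^\omega}f^\alpha(\bot)$. It follows
that \emph{the MacNeille-Dedekind completion of such an algebra is a
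complete two-way $\mu$-algebra, and the canonical embedding preserves
every operation of the fixed point alternation hierarchy.} The ordinal
$\omega^\omega$ is optimal, and the statement fails for finitely
generated algebras.
\end{abstract}

\section*{Introduction}

The least fixed point of a monotone function $f$ on a complete lattice
has two descriptions. From below, it is the limit of its approximants:
\begin{equation}
  \label{eq:approx}
  \mu_x.f=\bigvee_{\alpha\in Ord}f^\alpha(\bot)\,,
\end{equation}
where $f^0(\bot)=\bot$, $f^{\alpha+1}(\bot)=f(f^\alpha(\bot))$, and
joins are taken at limit ordinals. From above, it is determined by the
fixed point axiom and Park's induction rule:
\begin{equation}
  \label{eq:park}
  f(\mu_x.f)\leq\mu_x.f\,,\qquad\qquad
  f(y)\leq y\;\Rightarrow\;\mu_x.f\leq y\,.
\end{equation}
The second description makes sense in any ordered algebra, and the
algebras in which it is postulated are called $\mu$-algebras. In such
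an algebra the joins in \eqref{eq:approx} need not exist. When they
exist and \eqref{eq:approx} holds, the fixed point is said to be
\emph{constructive}.

Santocanale \cite{San} asked when a $\mu$-algebra embeds into a
complete one. He showed that this fails in every non-trivial
quasivariety, and then turned to free modal $\mu$-algebras, the
Lindenbaum algebras of Kozen's system \cite{Koz}. His main theorem says
that their embedding into the MacNeille-Dedekind completion preserves
the $Comp(\Sigma_1,\Pi_1)$-operations. His proof is algebraic. He also
observed that Walukiewicz's completeness theorem \cite{Wal} and the
finite model property \cite{SE} give $\mu_x.f=\bigvee_n f^n(\bot)$ for
every operation $f$, so that all operations are in fact preserved. The
algebraic method was later applied to flat fixed point logics
\cite{SV,SchV}.

We consider the same question when modal operators may have converses,
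that is, for the two-way $\mu$-calculus \cite{Var}. None of these
arguments is then available. The logic lacks the finite model property,
and Enqvist \cite{Enq} pointed out that the method of finitary adjoints
breaks down as well. By a direct model construction he proved that the
Kozen-Park axioms are complete for a class of flat fragments. For the
whole language there is an infinitary proof system \cite{AJL} and there
are cyclic systems with annotated sequents \cite{AELMV,KV}; see also
\cite{RV} for the alternation-free fragment. To our knowledge it has
remained open whether \eqref{eq:park} and the converse axioms are
complete, and even whether the free algebras embed into any complete
ones.

We prove that they do. More precisely, the MacNeille-Dedekind
completion preserves all operations, for any choice of the actions that
have a converse, and in the presence of finitely many relations among
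the generators (Theorem \ref{thm:main}). Every least fixed point is
constructive, and is reached at stage $\omega^\omega$. Section
\ref{sec:limits} shows that neither this ordinal nor the hypothesis on
the relations can be dispensed with or lowered. Unlike \cite{San}, we
take Walukiewicz's theorem as given, so we offer no new proof of the
one-way case.

The argument has two parts. First we associate with each term $t$ a
term $t^*$ that describes on a tree what $t$ says once the backward
edges are added, and we show that the axioms prove $t=t^*$. Semantic
reductions of two-way to one-way formalisms go back to Vardi \cite{Var}
and were used by French \cite{Fre}; the new point is provability. The
plan of proving a formula equal to a normal form by structural
induction is that of \cite{Wal}. Second, we show that the join of the
finite approximants of a term is again given by a term. Here we follow
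Boja\'nczyk's idea \cite{Boj} of replacing a boundedness condition by a
monadic second order condition that agrees with it on regular trees.
The ordinal $\omega^\omega$ already appears in \cite{AJL}, as a bound
on the approximants needed in Kripke models, and we obtain that bound by
the decomposition argument of Delhomm\'e \cite{Del,KM}. A bound in
Kripke models does not by itself give \eqref{eq:approx} in a free
algebra, since joins there are not computed as unions.

\tableofcontents

\section{Notation, background}

\subsection*{Two-way $\mu$-algebras}

Fix a finite set $\Act$ of actions, a subset $\Inv\subseteq\Act$ of
\emph{invertible} actions, and an involution $a\mapsto\bar a$ of
$\Inv$. We allow $a=\bar a$. The setting of \cite{San} is
$\Inv=\emptyset$, and the usual two-way $\mu$-calculus has
$\Inv=\Act$. Terms are given by
\[
  t\;=\;x\mid\top\mid t\land t\mid\neg t\mid\pos{a}t\mid\mu_x.t
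  \qquad(a\in\Act)\,.
\]
In $\mu_x.t$ the term $t$ must be \emph{positive} in $x$: each free
occurrence of $x$ lies under an even number of negations. The symbols
$\bot,\vee,\to,\leftrightarrow,\nec{a},\nu$ are the usual
abbreviations, and
\[
  \Box t=\nu_z.\bigl(t\land\textstyle\bigwedge_{a\in\Act}\nec{a}z\bigr)
\]
for a fresh variable $z$.

A \emph{modal $\mu$-algebra} is a Boolean algebra with operators
$\pos{a}$ preserving finite joins, in which every term has a value
under every valuation, the value of $\mu_x.t$ being specified by
\eqref{eq:park}. Morphisms preserve all terms. If $t$ has value $\top$,
so does $\Box t$. A term $f$ positive in $x$, together with a valuation
of its other variables, defines a monotone function, called a
\emph{fixed point polynomial} and also written $f$. We say that
$f^\alpha(\bot)$ \emph{exists} if all the joins needed to reach it
exist. The approximants that exist form an increasing chain below
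$\mu_x.f$.

\begin{Definition}
  A modal $\mu$-algebra is \emph{two-way} if it satisfies the converse
  axioms
  \begin{equation}
    \label{eq:conv}
    y\leq\nec{a}\pos{\bar a}y\qquad(a\in\Inv)\,.
  \end{equation}
  It is \emph{finitely related} if it is presented, as a two-way
  $\mu$-algebra, by an arbitrary set $P$ of generators and finitely
  many relations.
\end{Definition}

Free algebras and finitely presented algebras are finitely related. The
relations can always be merged into a single one, $\gamma=\top$. The
axioms \eqref{eq:conv} say that $\pos{a}x\land y=\bot$ if and only if
$x\land\pos{\bar a}y=\bot$, or equivalently that $\pos{a}$ is left
adjoint to $\nec{\bar a}$. They imply
\begin{equation}
  \label{eq:push}
  y\land\pos{a}x\leq\pos{a}(x\land\pos{\bar a}y)\,.
\end{equation}

\subsection*{Models and trees}

A \emph{frame} is a set with a binary relation $R_a$ for each
$a\in\Act$. It is \emph{two-way} if $R_{\bar a}=R_a^{-1}$ for
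$a\in\Inv$; its powerset is then a complete two-way $\mu$-algebra. A
\emph{model} is a countable frame with a valuation of the variables
under consideration, and $\sem{t}_M$ is the set of points of $M$ where
$t$ is true. We stress that a model need not be two-way. Bounded
morphisms of models preserve and reflect the truth of terms. A term is
\emph{two-way satisfiable} if it is true at some point of a two-way
model.

A \emph{tree} is a rooted tree model whose edges go from parent to
child, each edge carrying exactly one action. We write $T_v$ for the
subtree at the node $v$. The \emph{closure} $\cl{T}$ is the two-way
model obtained by adding an $\bar a$-edge from $v$ to $u$ for every
$a$-edge from $u$ to $v$ with $a\in\Inv$. The notations $T\models t$
and $\cl{T}\models t$ refer to truth at the root.

The \emph{expansion} $\widehat M$ of a model $M$ at a point $w_0$ is
the tree of the sequences $w_0(a_1,n_1,w_1)\cdots(a_k,n_k,w_k)$ with
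$n_i\in\mathbb N$ and $w_{i-1}R_{a_i}w_i$. Sending a sequence to its
last point gives a bounded morphism $\widehat M\to M$. If $M$ is
two-way, the same map is a bounded morphism $\cl{\widehat M}\to M$. If
$T$ is a tree, expanded at its root, it is a bounded morphism
$\cl{\widehat T}\to\cl{T}$.

\subsection*{Results we rely on}

In the following statements the involution plays no role. MSO stands
for monadic second order logic.

\begin{Fact}[\cite{Wal}, with the tree model property \cite{SE}]
  \label{fact:wal}
  If a term has a value other than $\bot$ in some modal $\mu$-algebra,
  then it is true at the root of some tree.
\end{Fact}

\begin{Fact}[\cite{JW}]
  \label{fact:jw}
  For each MSO sentence $\Phi$ about trees there is a term
  $\Phi^\flat$, whose free variables are among the unary predicates of
  $\Phi$, such that $\Phi^\flat$ is true at a point of a model $M$ if
  and only if the expansion of $M$ at that point satisfies $\Phi$.
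\end{Fact}

\begin{Fact}[\cite{DH}]
  \label{fact:lyndon}
  A term that is monotone in $z$ on all models is equivalent on all
  models to a term positive in $z$, with no new free variables.
\end{Fact}

\begin{Fact}[\cite{Rab}]
  \label{fact:rabin}
  If an MSO sentence holds in a tree that is labelled in a finite
  alphabet and has at most $d$ children at each node, then it holds in
  such a tree with only finitely many non-isomorphic labelled subtrees.
\end{Fact}

We also use the evaluation game \cite{EJ,AN}. Put a term $g$ in
negation normal form, with its bound variables renamed apart, and let
$Q$ be the set of its subterms. The positions of the game on $M$ are
the pairs $(w,q)\in M\times Q$. Eve moves at disjunctions and diamonds,
Adam at conjunctions and boxes, and the move is forced at fixed point
subterms and bound variables. Literals are terminal and are won by Eve
when true. A player who cannot move loses, and infinite plays are
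decided by a parity condition on $Q$. Eve wins from $(w,g)$ if and only
if $g$ is true at $w$, and she has a positional strategy that wins from
her whole winning region.

For a finite set $\Theta$ of terms, a \emph{$\Theta$-type} is a
conjunction containing exactly one of $\theta,\neg\theta$ for each
$\theta\in\Theta$. Every point of a model has exactly one
$\Theta$-type.

\begin{Lemma}
  \label{lem:onestep}
  Each term $s$ belongs to a finite set $\Theta(s)$ of terms, with free
  variables among those of $s$, that has the following property. The
  $\Theta(s)$-type of the root of a tree depends only on the valuation
  at the root and on the set of pairs $(a,\tau)$ such that the root has
  an $a$-child of type $\tau$.
\end{Lemma}
\begin{proof}
  Take $s$ together with the Fischer-Ladner closure of its normal form.
  For each subterm $q$, the closure contains a term that is true at $w$
  exactly when Eve wins from $(w,q)$. A play starting at the root
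  either stays there or moves to a child, and in the latter case the
  type of the child determines the winner of the position reached.
\end{proof}

\section{Limits to completability}
\label{sec:limits}

This section delimits what can be proved. It is not used in the rest of
the paper.

\subsection*{A finitely generated algebra with no complete extension}

With converses, the infinite configuration used in \cite{San} to
obstruct completions can be generated by two elements.

\begin{Example}
  \label{ex:fg}
  Let $a\neq\bar a$. Consider the frame $\mathbb Z$ in which $R_a$ is
  the successor relation, $R_{\bar a}$ is its converse, and the other
  relations are empty. The countable power of its powerset algebra,
  reduced modulo the cofinite filter, is a two-way $\mu$-algebra. Let
  $\A$ be the subalgebra generated by the class $p$ of the constant
  sequence $\{0\}$ and the class $q$ of the sequence
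  $(\{-n\})_{n\geq0}$. For $f(x)=p\vee\pos{a}x$ and
  $\phi_n=\nec{\bar a}^n\neg q$ we have
  \[
    f(\phi_{n+1})\leq\phi_n\quad(n\geq0)\,,\qquad\qquad
    \mu_x.f\not\leq\phi_0\,.
  \]
  Indeed $p\leq\phi_n$, $\pos{a}\nec{\bar a}\phi_n\leq\phi_n$, and
  $\bot<q\leq\mu_x.f$. In a complete extension of $\A$ the element
  $\bigwedge_n\phi_n$ would be a prefixed point of $f$ below $\phi_0$.
  Hence $\A$ embeds into no complete modal $\mu$-algebra. \qed
\end{Example}

\subsection*{Approximants are needed up to $\omega^\omega$}

Write $\pos{a^*}x=\mu_y.(x\vee\pos{a}y)$ and
$\nec{a^*}x=\neg\pos{a^*}\neg x$. In the next statement the
approximants exist by Theorem \ref{thm:main}.

\begin{Proposition}
  \label{prop:lower}
  Let $a,\bar a,b,\bar b$ be distinct invertible actions and let
  \[
    f(x)=\nec{b}\nec{a^*}x\land\nec{\bar b^*}\nec{\bar a}x\,.
  \]
  In a free two-way $\mu$-algebra, $f^\alpha(\bot)<\mu_x.f$ for every
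  $\alpha<\omega^\omega$.
\end{Proposition}
\begin{proof}
  Put $u_\alpha=\neg f^\alpha(\bot)$ and
  $e_\alpha=\pos{\bar b^*}\pos{\bar a}u_\alpha$, so that
  $u_{\alpha+1}=\pos{b}\pos{a^*}u_\alpha\vee e_\alpha$. Define
  \[
    c_0=\top\,,\qquad d_k=\nu_y.(c_k\land\pos{a}y)\,,\qquad
    c_{k+1}=\pos{b}d_k\,.
  \]
  We show by induction on $k$ that
  \begin{equation}
    \label{eq:lower}
    c_k\land e_\alpha\leq u_{\alpha+\omega^k}\qquad\text{for all }\alpha\,.
  \end{equation}
  This is clear for $k=0$. Assume it for $k$. Since
  $d_k=c_k\land\pos{a}d_k$, \eqref{eq:push} gives
  \[
    d_k\land e_\beta\;\leq\;u_{\beta+\omega^k}\land\pos{a}d_k
    \;\leq\;\pos{a}(d_k\land e_{\beta+\omega^k})\,.
  \]
  Applying this $n$ times, and then \eqref{eq:lower}, we get
  $d_k\land e_\alpha\leq\pos{a^*}u_{\alpha+\omega^k(n+1)}$. As
  $\pos{\bar b}e_\alpha\leq e_\alpha$, another use of \eqref{eq:push}
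  yields
  \[
    c_{k+1}\land e_\alpha\;\leq\;\pos{b}(d_k\land e_\alpha)
    \;\leq\;u_{\alpha+\omega^k(n+1)+1}\,.
  \]
  The meet over $n$ of the right-hand sides is
  $u_{\alpha+\omega^{k+1}}$, which completes the induction. For
  $\alpha=0$ we obtain
  $c_k\land\pos{\bar a}\top\land f^{\omega^k}(\bot)=\bot$.

  It remains to satisfy $c_k\land\pos{\bar a}\top\land\mu_x.f$ in a
  two-way model. Take as points the sequences of natural numbers of
  length between $1$ and $k+1$, with $a$-edges from $(s,n)$ to
  $(s,n+1)$, $b$-edges from $s$ to $(s,0)$, and their converses. The
  term $c_j$ is true at all sequences of length at most $k+1-j$, so
  $c_k\land\pos{\bar a}\top$ is true at the sequence $(1)$. Pad the
  sequences with $\omega$ to length $k+1$ and order them
  lexicographically. A step along $R_b;R_a^*$ or along
  $R_{\bar b}^*;R_{\bar a}$ goes strictly down in this well-order.
  Hence $\mu_x.f$ is true everywhere.
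\end{proof}

One pair $a\neq\bar a$ suffices if there is a generator $p$. Replace
the four operators by $\pos{a}(p\land x)$, $p\land\pos{\bar a}x$,
$\pos{a}(\neg p\land x)$ and $\neg p\land\pos{\bar a}x$. In the model
above, make $p$ true at the targets of the $a$-edges, and then rename
$b$ to $a$.

\section{Completions for two-way $\mu$-algebras, overview}

Our main result is the following.

\begin{Theorem}
  \label{thm:main}
  Let $\A$ be a finitely related two-way $\mu$-algebra, for instance a
  free one.
  \begin{enumerate}
  \item $\A$ embeds into the powerset algebra of a two-way frame.
  \item For every fixed point polynomial $f$ on $\A$, all approximants
    exist in $\A$ and
    \[
      \mu_x.f=\bigvee_{\alpha<\omega^\omega}f^\alpha(\bot)\,.
    \]
  \item The MacNeille-Dedekind completion $\MN\A$ is a complete two-way
    $\mu$-algebra, and the canonical embedding $\A\to\MN\A$ preserves
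    all terms.
  \end{enumerate}
\end{Theorem}

Item 1 is Corollary \ref{cor:powerset} and item 2 is Theorem
\ref{thm:constructive}. Both rest on the completeness theorem, Theorem
\ref{thm:complete}. For item 3 we need one more property, which is
immediate for invertible actions and is proved in general in Section
\ref{sec:first}.

\begin{Claim}
  \label{claim:adj}
  On a finitely related two-way $\mu$-algebra each operator $\pos{a}$
  has a right adjoint $r_a$.
\end{Claim}

Granted the Claim and item 2, item 3 follows as in \cite{San}; for the
extension of the operators see also \cite{Monk}.

\begin{proof}[Proof of item 3]
  The completion $\MN\A$ is a complete Boolean algebra. We regard $\A$
  as a subalgebra of it; $\A$ is join-dense and meet-dense, and the
  inclusion preserves all joins that exist in $\A$. Extend the
  operators by
  \[
    \pos{a}U=\bigvee\set{\pos{a}x\mid x\in\A,\ x\leq U}\,.
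  \]
  Then $\pos{a}U\leq V$ if and only if $\pos{a}x\leq y$ for all
  $x\leq U$ and $y\geq V$ in $\A$, that is, if and only if
  $U\leq\bigwedge\set{r_a(y)\mid y\in\A,\ y\geq V}$. So the extension
  is a left adjoint and preserves joins. Moreover $\pos{a}U\land V=\bot$
  if and only if $\pos{a}x\land y=\bot$ for all $x\leq U$ and $y\leq V$
  in $\A$, so the converse axioms pass to $\MN\A$. By the
  Knaster-Tarski theorem, $\MN\A$ is a two-way $\mu$-algebra.

  We show by induction on terms that, under valuations in $\A$, a term
  has the same value in both algebras. Only the case $\mu_x.f$ needs an
  argument. Let $m$ be its value in $\A$. By the induction hypothesis
  $m$ is a fixed point of $f$ in $\MN\A$. By the same hypothesis and
  the preservation of joins, $f$ has the same approximants in the two
  algebras. Item 2 then shows that $m$ is the approximant
  $f^{\omega^\omega}(\bot)$ of $\MN\A$, so it lies below every prefixed
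  point of $f$ in $\MN\A$.
\end{proof}

\section{A property of two-way $\mu$-algebras}

We first describe the closure of a tree by terms evaluated in the tree
itself.

\begin{Lemma}
  \label{lem:star}
  For each term $t$ there is a term $t^*$, with free variables among
  those of $t$, such that for every tree $T$
  \[
    T\models t^*\quad\text{if and only if}\quad\cl{T}\models t\,.
  \]
\end{Lemma}
\begin{proof}
  The relations of $\cl{T}$ are definable in $T$, so an MSO sentence
  $\Phi$ about $T$ expresses $\cl{T}\models t$. Put $t^*=\Phi^\flat$.
  By Fact \ref{fact:jw}, $T\models t^*$ if and only if
  $\cl{\widehat T}\models t$, and there is a root preserving bounded
  morphism $\cl{\widehat T}\to\cl{T}$.
\end{proof}

Fix such a term $t^*$ for each $t$. The goal of this section is:

\begin{Theorem}
  \label{thm:star}
  The equation $t=t^*$ holds in every two-way $\mu$-algebra.
\end{Theorem}

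At a node $v$ other than the root, $t^*$ describes $\cl{(T_v)}$ and
knows nothing about the ancestors of $v$. The key observation is that
finitely many instances of the converse axioms make the ancestors
irrelevant. Define
\[
  \kappa_t=\bigwedge_{a\in\Inv}\ \bigwedge_{\tau}\,
  \bigl(\tau\to\nec{a}\pos{\bar a}\tau\bigr)\,,
\]
where $\tau$ ranges over the $\Theta(t^*)$-types. In a two-way
$\mu$-algebra $\kappa_t$ has value $\top$ under every valuation.

\begin{Lemma}
  \label{lem:coherent}
  If $\kappa_t$ is true at every node of the tree $T$, then
  $\sem{t^*}_T=\sem{t}_{\cl{T}}$.
\end{Lemma}
\begin{proof}
  Types are $\Theta(t^*)$-types. For each node $v$ we define a tree
  $U_v$, by induction on the depth of $v$. If $v$ is the root, or the
  action on the edge entering $v$ is not invertible, let $U_v=T_v$.
  Otherwise $v$ is an $a$-child of a node $u$, with $a\in\Inv$, and
  $U_v$ is $T_v$ with a disjoint copy of $U_u$ attached as a new
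  $\bar a$-child of its root.

  The root of $U_v$ has the type that $v$ has in $T$. This is clear in
  the first case. In the second, let $\tau$ be the type of $u$ in $T$.
  By induction the root of $U_u$ has type $\tau$. Since $\kappa_t$ is
  true at $u$, the node $v$ already has an $\bar a$-child of type
  $\tau$ in $T$. By Lemma \ref{lem:onestep}, attaching another one does
  not change its type.

  The tree $U_v$ consists of copies of $T_{v_0},\dots,T_{v_m}$, where
  $v_0=v$, each $v_{i+1}$ is the parent of $v_i$, and $v_m$ falls under
  the first case. Let $\pi$ send each copy of a node to the original.
  We check that $\pi$ is a bounded morphism $\cl{U_v}\to\cl{T}$. It
  preserves the valuation. It maps edges inside a copy to edges of $T$,
  and the attaching edges to the backward edges from $v_i$ to
  $v_{i+1}$. As $\cl{T}$ is two-way, it also preserves the converses of
  these edges. For the back condition, let $w'$ be the copy of a node
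  $w$ in the copy of $T_{v_i}$. All children of $w$ have copies below
  $w'$. Suppose that $\cl{T}$ has a backward edge from $w$ to its
  parent. If $w\neq v_i$, it is matched by the backward edge from $w'$
  inside the same copy. If $w=v_i$, then $i<m$ and it is matched by the
  attaching edge.

  Consequently
  \[
    v\in\sem{t}_{\cl{T}}
    \iff\cl{U_v}\models t
    \iff U_v\models t^*
    \iff v\in\sem{t^*}_T\,,
  \]
  the last step because $t^*\in\Theta(t^*)$.
\end{proof}

\begin{Lemma}
  \label{lem:transfer}
  Suppose that $\gamma$ has value $\top$ in a modal $\mu$-algebra,
  under some valuation. If $t$ is true at the root of every tree in
  which $\gamma$ is true at all nodes, then $t$ has value $\top$ under
  that valuation.
\end{Lemma}
\begin{proof}
  Otherwise $\Box\gamma\land\neg t$ has a value other than $\bot$, and
  Fact \ref{fact:wal} provides a tree contradicting the hypothesis.
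\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
  Let $\A$ be a two-way $\mu$-algebra. We show by induction on $t$ that
  $t=t^*$ under all valuations in $\A$. The terms
  \[
    x^*\leftrightarrow x\,,\qquad \top^*\,,\qquad
    (\neg s)^*\leftrightarrow\neg s^*\,,\qquad
    (s_1\land s_2)^*\leftrightarrow s_1^*\land s_2^*
  \]
  are true at the root of every tree. So Lemma \ref{lem:transfer}, with
  $\gamma=\top$, settles variables and Boolean connectives.

  Let $t=\pos{a}s$, and let $\kappa_s$ be true throughout a tree $T$.
  The $a$-successors of the root in $\cl{T}$ are its $a$-children. By
  Lemmas \ref{lem:star} and \ref{lem:coherent}, $T\models t^*$ if and
  only if one of them lies in $\sem{s}_{\cl{T}}=\sem{s^*}_T$. Lemma
  \ref{lem:transfer} gives $t^*=\pos{a}s^*$ in $\A$, and this equals
  $t$ by the induction hypothesis.

  Let $t=\mu_x.s$, and fix a valuation of its free variables. Note that
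  $x$ is free in neither $t$ nor $t^*$.

  To prove $t\leq t^*$, give $x$ the value of $t^*$. Then
  $\gamma=\kappa_t\land(x\leftrightarrow t^*)$ has value $\top$. In a
  tree $T$ where $\gamma$ is true everywhere, $x$ denotes
  $\sem{t^*}_T=\sem{t}_{\cl{T}}$, which is a fixed point of $s$ in
  $\cl{T}$. Hence $\cl{T}\models s\to x$, that is,
  $T\models s^*\to x$. By Lemma \ref{lem:transfer}, $s^*\leq x$ in
  $\A$. The induction hypothesis turns this into $s\leq x$, and Park's
  rule gives $t\leq x=t^*$.

  To prove $t^*\leq t$, give $x$ the value of $t$. Then $s^*=s\leq x$
  by the induction hypothesis, so $\gamma=\kappa_s\land(s^*\to x)$ has
  value $\top$. In a tree $T$ where $\gamma$ is true everywhere,
  \[
    \sem{s}_{\cl{T}}=\sem{s^*}_T\subseteq\sem{x}_T\,.
  \]
  So $x$ denotes a prefixed point of $s$ in $\cl{T}$. Hence
  $\cl{T}\models t\to x$, that is, $T\models t^*\to x$. By Lemma
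  \ref{lem:transfer}, $t^*\leq x=t$ in $\A$.
\end{proof}

\section{First consequences}
\label{sec:first}

\subsection*{The axioms are complete}

\begin{Theorem}
  \label{thm:complete}
  A term that has a value other than $\bot$ in some two-way
  $\mu$-algebra is two-way satisfiable. Hence Kozen's system, extended
  with the axioms $\varphi\to\nec{a}\pos{\bar a}\varphi$ for
  $a\in\Inv$, proves exactly the formulas that are valid on all two-way
  frames.
\end{Theorem}
\begin{proof}
  If $t\neq\bot$, then $t^*\neq\bot$ by Theorem \ref{thm:star}. By Fact
  \ref{fact:wal} some tree $T$ satisfies $t^*$, and then
  $\cl{T}\models t$. The Lindenbaum algebra of the extended system is a
  two-way $\mu$-algebra, so the negation of an unprovable formula is
  two-way satisfiable. Soundness is clear.
\end{proof}

For finitely related algebras we shall use the following form of the
theorem. Generators are treated as variables that denote themselves.

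\begin{Lemma}
  \label{lem:diagram}
  Let $\A$ be finitely related, with generators $P$. Fix a valuation in
  $\A$ of a finite set $Y$ of variables disjoint from $P$. There is a
  term $\delta$ over $Y\cup P$ such that, for every term $t$ over
  $Y\cup P$,
  \[
    t\neq\bot\text{ in }\A\quad\text{if and only if}\quad
    \delta\land t\text{ is two-way satisfiable.}
  \]
\end{Lemma}
\begin{proof}
  Let $\gamma=\top$ be the defining relation of $\A$. For $y\in Y$
  choose a term $s_y$ over $P$ denoting the value of $y$, and put
  \[
    \delta=\Box\bigl(\gamma\land\textstyle\bigwedge_{y\in Y}
    (y\leftrightarrow s_y)\bigr)\,.
  \]
  This term has value $\top$ in $\A$, so one implication follows from
  Theorem \ref{thm:complete}. Conversely, let $\delta\land t$ be true
  at a point $w$ of a two-way model, and let $M$ be the submodel of
  points reachable from $w$. Since $\gamma$ is true throughout $M$, the
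  valuation of $P$ extends to a morphism from $\A$ to the powerset
  algebra of $M$; generators not interpreted in $M$ are sent to
  $\emptyset$. This morphism sends the value of $y$ to $\sem{y}_M$. It
  therefore sends the value of $t$ to $\sem{t}_M$, which contains $w$.
\end{proof}

\begin{Corollary}
  \label{cor:powerset}
  A finitely related two-way $\mu$-algebra embeds into the powerset
  algebra of a two-way frame.
\end{Corollary}
\begin{proof}
  For each nonzero element, the previous proof gives a morphism to the
  powerset algebra of a two-way frame that does not send it to
  $\emptyset$. Take the disjoint union of these frames.
\end{proof}

\subsection*{All modal operators have right adjoints}

\begin{proof}[Proof of Claim \ref{claim:adj}]
  If $a\in\Inv$, take $r_a=\nec{\bar a}$. Suppose that $a\notin\Inv$,
  and let $\delta$ be given by Lemma \ref{lem:diagram} for
  $Y=\emptyset$. Let $c$ be a term over $P$, let $\tau$ range over the
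  $\Theta((\delta\land c)^*)$-types, and put
  \[
    e=\bigvee\set{\tau\mid c\land\pos{a}\tau\neq\bot\text{ in }\A}\,.
  \]
  We show that, for every term $s$ over $P$, $c\land\pos{a}s=\bot$ in
  $\A$ if and only if $s\land e=\bot$. This says that
  $r_a(\neg c)=\neg e$.

  If $s\land e=\bot$, then $s$ lies below a finite join of types $\tau$
  with $c\land\pos{a}\tau=\bot$, so $c\land\pos{a}s=\bot$. Conversely,
  suppose that $s\land\tau\neq\bot$ and $c\land\pos{a}\tau\neq\bot$ for
  some $\tau$. Choose pointed two-way models $M$ of
  $\delta\land c\land\pos{a}\tau$ and $N$ of $s\land\tau$. The tree
  $\widehat M$ satisfies $(\delta\land c)^*$, and its root has an
  $a$-child of type $\tau$. The root of $\widehat N$ also has type
  $\tau$. Let $T$ be $\widehat M$ with $\widehat N$ attached as a new
  $a$-child of the root. By Lemma \ref{lem:onestep},
  $T\models(\delta\land c)^*$, so $\cl{T}\models\delta\land c$. As $a$
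  is not invertible, no edge of $\cl{T}$ leaves $\cl{\widehat N}$, and
  $s$ is true in $\cl{T}$ at the new child. Thus
  $\cl{T}\models\delta\land c\land\pos{a}s$, and
  $c\land\pos{a}s\neq\bot$ in $\A$.
\end{proof}

\section{Certificates on regular trees}

We now prepare the proof of constructiveness. Throughout this section
$g$ is a term positive in $x$, in the normal form used for the
evaluation game, and $Q$ is the set of its subterms. Models interpret
the free variables of $g$ other than $x$, and $g^\alpha(\emptyset)$ is
the $\alpha$-th approximant in the powerset of the model.

\subsection*{Certificates and approximants}

A certificate is a positional strategy of Eve for $\mu_x.g$ in which
the unfoldings of $x$ are recorded but not yet constrained.

\begin{Definition}
  A \emph{$g$-certificate} in a model $M$ is a directed graph, on a set
  $D\subseteq M\times Q$ of positions, with the following properties.
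  \begin{enumerate}
  \item A position $(w,x)\in D$ has a single outgoing edge, leading to
    $(w,g)$. These edges, and no others, are \emph{marked}.
  \item Every other terminal position in $D$ is won by Eve. A position
    of Eve in $D$ has exactly one outgoing edge, which is a legal move.
    At the remaining positions in $D$, the outgoing edges are exactly
    the legal moves.
  \item Every infinite path with finitely many marked edges satisfies
    Eve's parity condition.
  \end{enumerate}
  It is a certificate \emph{for} $w$ if $(w,g)\in D$. An
  \emph{$\alpha$-ranking} is a map from $D$ to the ordinal $\alpha$
  that does not increase along edges and strictly decreases along
  marked edges.
\end{Definition}

\begin{Lemma}
  \label{lem:cert}
  A point $w$ belongs to $g^\alpha(\emptyset)$ if and only if some
  $g$-certificate for $w$ has an $\alpha$-ranking.
\end{Lemma}
\begin{proof}
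  Put $X_i=g^i(\emptyset)$, so that $X_i=\bigcup_{j<i}X_{j+1}$. Let
  $W_i$ be Eve's winning region in the game for $g$ when $x$ denotes
  $X_i$, and let $\sigma_i$ be a positional strategy winning on $W_i$.
  Thus $(u,g)\in W_i$ if and only if $u\in X_{i+1}$.

  Let $D=\bigcup_{i<\alpha}W_i$, let $\rho(p)$ be the least $i$ with
  $p\in W_i$, and let Eve move at $p$ according to $\sigma_{\rho(p)}$.
  Unmarked edges do not increase $\rho$. If $(u,x)\in W_i$, then
  $u\in X_{j+1}$ for some $j<i$, so marked edges decrease $\rho$. On an
  infinite path $\rho$ is eventually constant, and from then on the
  path follows one winning strategy. So we have a certificate with an
  $\alpha$-ranking, and it is a certificate for every
  $w\in X_\alpha$.

  Conversely, let $\rho$ be an $\alpha$-ranking of a certificate. We
  show by induction on $i$ that $\rho(w,g)=i$ implies $w\in X_{i+1}$.
  Let Eve follow the certificate from $(w,g)$, in the game where $x$
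  denotes $X_i$. If the play ends in $(u,x)$, then $\rho(u,g)<i$, so
  $u\in X_i$ by induction and Eve wins. She wins all other plays by
  properties 2 and 3.
\end{proof}

In a certificate, write $p\Rightarrow p'$ if there is a possibly empty
path from $p$ to $p'$, and $p\succ p'$ if there is such a path
containing a marked edge. The relation $\succ$ is transitive. The
certificate is \emph{well-founded} if there is no infinite chain
$p_0\succ p_1\succ\cdots$. It is \emph{tame} if, in addition, there is
no infinite chain $p_0\prec p_1\prec\cdots$. A certificate with a
ranking is well-founded, and one with an $n$-ranking, $n<\omega$, is
tame.

\subsection*{Regular certificates}

Consider a certificate in the closure of a tree $T$. We say that
$(v,q)$ lies \emph{over} $v$. An edge joins positions over equal or
adjacent nodes, so a path that enters or leaves $T_v$ contains a
position over $v$.

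The \emph{profile} of a node $v$ records, in terms of $Q$, the
positions of $D$ over $v$, the edges among them, the edges between them
and positions over the parent of $v$, and the restrictions of
$\Rightarrow$ and $\succ$ to the positions over $v$. There are finitely
many profiles. The certificate is \emph{regular} if $T$ is finitely
branching and, once labelled by profiles, has finitely many
non-isomorphic subtrees. An excursion of a path outside $T_v$ starts
and ends over $v$, and so is accounted for by the profile of $v$. Hence:
\begin{quote}
  $(\dagger)$\quad An isomorphism between labelled subtrees preserves
  and reflects the relations $\Rightarrow$ and $\succ$ between the
  positions over them.
\end{quote}

A certificate is coded by a labelling of $T$ in a finite alphabet, and
a set of positions by $|Q|$ sets of nodes. Reachability in a graph is
MSO definable, and so is the existence of an infinite path satisfying a
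B\"uchi or parity condition. Therefore the statement that a labelling
lists the profiles of a well-founded, or of a tame, $g$-certificate for
the root of $\cl{T}$ is an MSO property of the labelled tree.

\begin{Lemma}
  \label{lem:regular}
  Let $c$ be a term in which $x$ is not free. Suppose that
  $\cl{T}\models c$ and that $\cl{T}$ has a well-founded (respectively,
  tame) $g$-certificate for its root. Then the same holds for some
  tree, with a regular certificate.
\end{Lemma}
\begin{proof}
  Fix also a positional strategy of Eve that wins the game for $c$ on
  $\cl{T}$ from the root. At each node $v$, keep only the children to
  which Eve moves from a position over $v$, either in this strategy or
  in the certificate. This leaves a subtree $T'$, containing the root,
  whose branching is bounded by the total number $d$ of subterms of $c$
  and $g$. In $\cl{(T')}$ Eve retains all her chosen moves and Adam has
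  no new ones. So $\cl{(T')}\models c$, and the certificate restricts
  to a well-founded (respectively, tame) certificate for the root.
  Label $T'$ with the profiles of this restriction. All these
  properties are expressible in MSO, so Fact \ref{fact:rabin} applies.
\end{proof}

\begin{Proposition}
  \label{prop:height}
  Consider a regular certificate.
  \begin{enumerate}
  \item If it is well-founded, it has an $\alpha$-ranking for some
    $\alpha<\omega^\omega$.
  \item If it is tame, it has an $n$-ranking for some $n<\omega$.
  \end{enumerate}
\end{Proposition}
\begin{proof}
  Let $\below p=\set{p'\mid p\succ p'}$. For $S\subseteq D$, the
  \emph{height} $h(S)$ is the least ordinal $\alpha$ admitting a map
  $\rho:S\to\alpha$ such that $p\succ p'$ implies $\rho(p)>\rho(p')$.
  It equals $\sup_{p\in S}(h(S\cap\below p)+1)$. The map
  $p\mapsto h(\below p)$ is an $h(D)$-ranking, and it takes every value
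  below $h(D)$. So we must bound $h(D)$.

  1. Writing $\oplus$ for the natural sum of ordinals, we have
  \begin{equation}
    \label{eq:natural}
    h(S_1\cup\dots\cup S_m)\leq h(S_1)\oplus\dots\oplus h(S_m)\,,
  \end{equation}
  as witnessed by the map $p\mapsto\bigoplus_j h(S_j\cap\below p)$.
  Suppose that $h(D)\geq\omega^\omega$. For $k\geq1$, choose $p$ with
  $h(\below p)=\omega^k$, and consider the path in $T$ from the root to
  the node of $p$. Partition $\below p$ into the finite set of its
  positions over this path and the sets
  \[
    S_w=\below p\cap(T_w\times Q)\,,
  \]
  where $w$ ranges over the finitely many nodes off the path whose
  parent is on it. A natural sum of finitely many ordinals below
  $\omega^k$ is below $\omega^k$. By \eqref{eq:natural}, some $S_w$ has
  height exactly $\omega^k$.

  Now $p$ is not over $T_w$. So a position $p'$ over $T_w$ belongs to
  $S_w$ if and only if, for some $q$,
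  \[
    p\Rightarrow(w,q)\succ p'\qquad\text{or}\qquad
    p\succ(w,q)\Rightarrow p'\,.
  \]
  By $(\dagger)$, the isomorphism type of $(S_w,\succ)$ is determined
  by that of the labelled tree $T_w$ and by the two sets
  $\set{q\mid p\Rightarrow(w,q)}$ and $\set{q\mid p\succ(w,q)}$. These
  data range over a finite set that does not depend on $k$. They cannot
  produce all the heights $\omega^k$, a contradiction.

  2. Call a finite sequence of positions \emph{vertical} if it is
  strictly monotone for $\succ$, in one direction or the other, and the
  node of each position is a proper descendant of the node of the
  previous one. Vertical sequences have bounded length. Indeed, a long
  one contains positions $(u,q)$ and $(u',q)$, with $u'$ a proper
  descendant of $u$, for which there is an isomorphism
  $\iota:T_u\to T_{u'}$ of labelled trees. By $(\dagger)$ the positions
  $(\iota^n(u),q)$ would form an infinite monotone chain, against
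  tameness.

  Suppose that $h(D)$ is infinite, so that there are arbitrarily large
  finite chains $C$. Let $d$ bound the branching of $T$. Starting from
  the root $v_0$, we define nodes $v_i$, and write $C_i$ for the part
  of $C$ over $T_{v_i}$. As long as $|C_i|>|Q|$, let $u$ be the deepest
  node such that $C_i$ lies over $T_u$, and let $v_{i+1}$ be a child of
  $u$ whose subtree carries the largest part of $C_i$. Then
  \[
    C_{i+1}\subsetneq C_i\,,\qquad|C_{i+1}|\geq(|C_i|-|Q|)/d\,.
  \]
  Choose $p_i\in C_i\setminus C_{i+1}$. For large $C$ we obtain
  arbitrarily many $p_i$. By the Erd\H{o}s-Szekeres theorem we may pass
  to an arbitrarily long monotone subsequence. After renumbering, $p_i$
  still lies over $T_{v_i}$ and not over $T_{v_{i+1}}$.

  Suppose that $p_0\succ p_1\succ\cdots$. A path from $p_i$ to
  $p_{i+1}$ contains a position $s_{i+1}$ over $v_{i+1}$. Then
  \[
    s_i\Rightarrow p_i\succ p_{i+1}\Rightarrow s_{i+2}\,,
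  \]
  so $s_1,s_3,s_5,\dots$ is vertical. If $p_0\prec p_1\prec\cdots$, the
  same argument applies with all paths reversed. Thus there are
  arbitrarily long vertical sequences, a contradiction.
\end{proof}

\section{All operations are constructive}

\subsection*{Joins of finite approximants are definable}

\begin{Proposition}
  \label{prop:join}
  Let $g$ be a term positive in the distinct variables $x$ and $z$, and
  let $g^n(\bot)$ denote iteration in $x$. There is a term $G$,
  positive in $z$ and with free variables among those of $\mu_x.g$,
  such that:
  \begin{enumerate}
  \item in every two-way model, $g^n(\emptyset)\subseteq\sem{G}$ for
    all $n<\omega$;
  \item in every finitely related two-way $\mu$-algebra and under every
    valuation, $G=\bigvee_{n<\omega}g^n(\bot)$.
  \end{enumerate}
\end{Proposition}
\begin{proof}
  Let $\Phi$ be an MSO sentence saying of a tree $T$ that $\cl{T}$ has
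  a tame $g$-certificate for its root. Since $g$ is positive in $z$, a
  certificate remains one when the interpretation of $z$ is enlarged.
  Hence $\Phi^\flat$ is monotone in $z$. By Fact \ref{fact:lyndon} it
  is equivalent to a term $G$ positive in $z$.

  1. Let $M$ be two-way, let $w\in g^n(\emptyset)$, and expand $M$ at
  $w$. The term $g^n(\bot)$ is true at the root of $\cl{\widehat M}$.
  By Lemma \ref{lem:cert} there is a certificate for the root with an
  $n$-ranking, and it is tame. So $\widehat M$ satisfies $\Phi$, and
  $G$ is true at $w$.

  2. By item 1 and Theorem \ref{thm:complete}, $G$ is an upper bound of
  the $g^n(\bot)$. Let $y$ be a fresh variable, given any value such
  that $G\not\leq y$. We must find $n$ with $g^n(\bot)\not\leq y$. Let
  $\delta$ be given by Lemma \ref{lem:diagram} for the valuation of $y$
  and of the free variables of $\mu_x.g$. Then
  $\delta\land\neg y\land G$ is true at a point of a two-way model $M$.
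  The expansion at this point satisfies $\Phi$, and
  $\cl{\widehat M}\models\delta\land\neg y$. By Lemma
  \ref{lem:regular} there is a tree $T$ such that
  $\cl{T}\models\delta\land\neg y$ and $\cl{T}$ has a regular tame
  certificate for its root. Proposition \ref{prop:height} gives this
  certificate an $n$-ranking for some $n<\omega$. By Lemma
  \ref{lem:cert},
  \[
    \cl{T}\models\delta\land\neg y\land g^n(\bot)\,,
  \]
  and Lemma \ref{lem:diagram} yields $g^n(\bot)\not\leq y$.
\end{proof}

The union of the $g^n(\emptyset)$ in a given model may be smaller than
$\sem{G}$. The inclusion in item 1 is all that we shall need.

\subsection*{From $\omega$ to $\omega^\omega$}

Since $G$ is a term positive in $z$, the construction can be repeated.
Given $f$ positive in $x$, define terms $f_k$, positive in $x$, as
follows. Let $f_0=f$. To obtain $f_{k+1}$, apply Proposition
\ref{prop:join} to
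\[
  g(x,z)=z\vee f_k(x)\,,
\]
with $z$ fresh, and rename $z$ to $x$ in the resulting term $G$.

\begin{Lemma}
  \label{lem:tower}
  Let $k<\omega$ and let $\alpha$ be an ordinal.
  \begin{enumerate}
  \item In a two-way model,
    $f^{\alpha+\omega^k}(\emptyset)\subseteq f_k(f^\alpha(\emptyset))$.
  \item In a finitely related two-way $\mu$-algebra, if
    $f^\alpha(\bot)$ exists, then $f^{\alpha+\omega^k}(\bot)$ exists
    and equals $f_k(f^\alpha(\bot))$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial. Write
  $e_\beta$ for the $\beta$-th approximant of $f$, and give $z$ the
  value $e_\alpha$ in $g=z\vee f_k(x)$.

  For item 2, the induction hypothesis shows that the elements
  $e_{\alpha+\omega^kn}$ exist, and that
  $g(e_\beta)=e_{\beta+\omega^k}$ whenever $\beta\geq\alpha$ and
  $e_\beta$ exists. We have
  $e_\alpha\leq g(\bot)\leq g(e_\alpha)=e_{\alpha+\omega^k}$. Applying
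  $g$ repeatedly gives
  \begin{equation}
    \label{eq:sandwich}
    e_{\alpha+\omega^kn}\;\leq\;g^{n+1}(\bot)\;\leq\;
    e_{\alpha+\omega^k(n+1)}\,.
  \end{equation}
  So the $e_\beta$ with $\beta<\alpha+\omega^{k+1}$ have the same upper
  bounds as the $g^n(\bot)$. By item 2 of Proposition \ref{prop:join},
  their join exists and is $f_{k+1}(e_\alpha)$.

  For item 1, the induction hypothesis gives
  $e_{\beta+\omega^k}\subseteq g(e_\beta)$, which suffices for the left
  inequality of \eqref{eq:sandwich}. Take the union over $n$ and use
  item 1 of Proposition \ref{prop:join}.
\end{proof}

We can now prove item 2 of Theorem \ref{thm:main}.

\begin{Theorem}
  \label{thm:constructive}
  Let $f$ be a fixed point polynomial on a finitely related two-way
  $\mu$-algebra. Then all its approximants exist, and
  \[
    \mu_x.f\;=\;\bigvee_{k<\omega}f_k(\bot)
    \;=\;\bigvee_{\alpha<\omega^\omega}f^\alpha(\bot)\,.
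  \]
\end{Theorem}
\begin{proof}
  By Lemma \ref{lem:tower} the approximants below $\omega^\omega$
  exist, and $f^{\omega^k}(\bot)=f_k(\bot)$. They all lie below
  $\mu_x.f$. Let $y$ be a fresh variable, given any value such that
  $\mu_x.f\not\leq y$. We must find $k$ with $f_k(\bot)\not\leq y$.

  Let $\delta$ be given by Lemma \ref{lem:diagram} for the valuation of
  $y$ and of the parameters of $f$. Then
  $\delta\land\neg y\land\mu_x.f$ is true at a point of a two-way model
  $M$, and hence at the root of $\cl{\widehat M}$. In the powerset of
  $\cl{\widehat M}$ the relation \eqref{eq:approx} holds, so the root
  belongs to some approximant of $f$. By Lemma \ref{lem:cert} there is
  a well-founded $f$-certificate for it. Lemma \ref{lem:regular} gives
  a tree $T$ such that $\cl{T}\models\delta\land\neg y$ and $\cl{T}$
  has a regular well-founded $f$-certificate for its root. By
  Proposition \ref{prop:height} and Lemma \ref{lem:cert}, the root
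  belongs to $f^{\omega^k}(\emptyset)$ for some $k$. By item 1 of Lemma
  \ref{lem:tower},
  \[
    \cl{T}\models\delta\land\neg y\land f_k(\bot)\,,
  \]
  and Lemma \ref{lem:diagram} yields $f_k(\bot)\not\leq y$.

  Thus $f^{\omega^\omega}(\bot)$ exists and equals $\mu_x.f$. As this
  is a fixed point of $f$, all later approximants exist and are equal
  to it.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. If $f$ is a
$\Sigma_1$-term, that is, a term whose negation normal form contains no
greatest fixed point, the same proof gives
$\mu_x.f=\bigvee_{n<\omega}f^n(\bot)$, as in \cite{San}. Indeed, the
model $\cl{T}$ is finitely branching, so $f$ preserves directed unions
on it and the root belongs to a finite approximant. The fixed point of
Proposition \ref{prop:lower} is in the class $\Sigma_2$. So the stage
at which least fixed points are reached rises from $\omega$ to
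$\omega^\omega$ at the first alternation, and it rises no further.

\end{document}
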